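\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\vc}{\operatorname{vc}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{Packing and Covering Triangles via Vertex Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a graph whose largest family of edge-disjoint triangles has
size $t$ can be made triangle-free by deleting at most $\frac{13}{5}t$
edges. Tuza conjectured that $2t$ edges suffice, and the best previous
bound was $\frac83t$. The proof adapts to undirected graphs the
vertex-by-vertex induction that gives the factor $2$ for directed
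triangles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. A \emph{packing} in a
graph $G$ is a family of pairwise edge-disjoint triangles, and a
\emph{cover} is a set of edges that meets every triangle. We write
$\nu(G)$ for the largest size of a packing and $\tau(G)$ for the smallest
size of a cover. The edges of a maximum packing form a cover, so
$\nu(G)\le\tau(G)\le3\nu(G)$. In 1981 Tuza~\cite{TuzaProc,Tuza}
conjectured that $\tau(G)\le2\nu(G)$ always holds. The graphs $K_4$ and
$K_5$ show that no smaller constant is possible.

For more than twenty-five years the best bound valid for all graphs was
essentially that of Haxell~\cite{Haxell}, namely
$\tau(G)\le\frac{66}{23}\nu(G)$. In 2026 the constant was lowered to about
$2.863$ by Yi~\cite{Yi}, to $\frac{165}{59}\approx2.797$ by
Wang~\cite{Wang}, and to $\frac83$ by Nguyen~\cite{Nguyen}. These proofs
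all study local exchanges between a maximum packing and a few auxiliary
packings. The conjecture itself has been verified for several classes,
among them planar graphs (Tuza~\cite{Tuza}), $4$-colorable graphs (Aparna
Lakshmanan, Bujt\'as, and Tuza~\cite{LBT}), graphs of maximum average
degree less than $7$ (Puleo~\cite{Puleo}), and graphs of maximum degree at
most $7$ (Gupta~\cite{Gupta}).

More is known about relaxations of the problem.
Krivelevich~\cite{Krivelevich} obtained the factor $2$ when either
parameter is replaced by its fractional version. Together with a theorem
of Haxell and R\"odl~\cite{HaxRod}, this gives $\tau(G)\le2\nu(G)+o(n^2)$
for graphs on $n$ vertices (see Yuster~\cite{Yuster}). Baron and
Kahn~\cite{BarKahn} showed that the factor $2$ is needed even for dense
graphs.

Tuza also asked about directed triangles, and there McDonald, Puleo, and
Tennenhouse~\cite{MPT} did reach the factor $2$. (See Cooper, Grzesik,
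Kabela, and Kr\'al'~\cite{CGKK} for an asymptotic improvement.) Their
proof removes one vertex $v$ at a time. It packs as many triangles through
$v$ as possible, say $p$, covers all triangles through $v$ with $p$ arcs
by Menger's Theorem, and deletes the $p$ arcs opposite $v$ in the packed
triangles. In an undirected graph the triangles through $v$ may need $2p$
edges to cover them, so this argument returns only the trivial factor $3$.
We show that it can nevertheless be made to work well enough to improve
the general bound.

\begin{theorem}\label{thm:main}
Every graph $G$ satisfies $\tau(G)\le\frac{13}{5}\nu(G)$.
\end{theorem}

We make two changes to the induction. We average over the choice of $v$,
and we merely reserve the edges opposite $v$ instead of deleting them. The
\emph{link} of $v$ is the subgraph $L_v(G)$ induced by the neighbors of
$v$. Write $m(L)$ and $\vc(L)$ for the matching number and the vertex
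cover number of a graph $L$, and put
\[
\Pi(G)=\sum_{v\in V(G)}m(L_v(G)),\qquad
\Lambda(G)=\frac12\sum_{v\in V(G)}\vc(L_v(G)).
\]
The modified induction yields the following inequality, which is our main
new tool. Here $Z$ is the set of reserved edges. Triangles that use them
may not be packed, but must still be covered.

\begin{theorem}\label{thm:link}
Let $s\ge0$, and let $G$ be a graph such that
$\tau(H)\le\frac{13}{5}\nu(H)+s$ for every subgraph $H$ of $G$. Let
$0\le\mu\le\frac4{15}$, let $\alpha=\frac{13}{5}(1-\mu)$, and let
$0<\beta<1$ satisfy
\begin{equation}\label{eq:param}
\beta\left(\frac{\alpha}{1-\beta}-1\right)\ge\frac{16}{15}\,\mu .
\end{equation}
Then for every $Z\subseteq E(G)$,
\[
\tau(G)\le\alpha\,\nu(G-Z)+\beta\,\Lambda(G)+(1-\beta)|Z|+s .
\]
\end{theorem}

If every triangle has at least two edges in some fixed maximum packing,
then $\Lambda(G)\le3\nu(G)$, and the conclusion of
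Theorem~\ref{thm:link} can be made stronger than its hypothesis. Triangles
with only one edge in the packing increase $\Lambda(G)$, but they also
allow edges to be dropped from the trivial cover. Theorem~\ref{thm:main}
comes from balancing these two effects. Tuza's conjecture itself remains
open, and we do not expect that tuning our constants would bring them
close to $2$.

\section{Proof of Theorem~\ref{thm:link}}

Removing a matching in a link is a reduction due to Puleo~\cite{Puleo},
and it is the inductive step in~\cite{MPT}. We combine it with the
familiar fact, used for Tuza's conjecture by
Krivelevich~\cite{Krivelevich}, that the complement of a cut is a cover.

We need the Gallai--Edmonds Theorem (see~\cite[Theorem~3.2.1]{LP}) in the
following form. Every graph $L$ has a vertex set $A$ with three
properties. First, deleting any vertex from an odd component of $L-A$
leaves a graph with a perfect matching. Second, the vertices of $A$ can be
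assigned to distinct odd components of $L-A$, each to a component in which
it has a neighbor. Third,
\begin{equation}\label{eq:GE}
m(L)=|A|+\sum_K\lfloor|K|/2\rfloor,
\end{equation}
where $K$ runs over the components of $L-A$. Thus the number of odd
components is $|A|+d$, where $d=|V(L)|-2m(L)$.

Let $f(k)$ be the least independence number of a triangle-free graph on
$k$ vertices. From the Ramsey numbers $R(3,3)=6$ and
$R(3,4)=9$~\cite{GG}, the values of $f$ at $1,3,5,7,9,11$ are at least
$1,2,2,3,4,4$, respectively. In particular,
\begin{equation}\label{eq:ramsey}
f(k)\ge\frac{k+1}{3}\quad\text{for all odd }k\le11 .
\end{equation}
For a family $\cT$ of triangles, $E(\cT)$ denotes the set of their edges.

\begin{lemma}\label{lem:dichotomy}
For every graph $G$, either $\tau(G)\le\frac8{15}\Pi(G)$, or $G$ has a
nonempty packing $\cT$ such that $\tau(G)\le\tau(G-E(\cT))+\frac73|\cT|$.
\end{lemma}

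\begin{proof}
Assume that there is no such packing. Fix a vertex $v$ and a connected
component $L$ of $L_v(G)$, and let $A$ and $d$ be as above.

Suppose that $M$ is a nonempty matching in $L$, and that $K_1,\dots,K_j$
are distinct components of $L-A$ whose vertices, and whose neighbors in
$L$, all lie in $V(M)$. We claim that
\begin{equation}\label{eq:irreducible}
\sum_{i=1}^j f(|K_i|)<\frac23|M| .
\end{equation}
Let $\cT$ consist of the triangles formed by $v$ and the edges of $M$, and
let $G'$ be obtained from $G-E(\cT)$ by deleting a minimum cover. Since
$G'$ is triangle-free and no edge joins two of the $K_i$, the graph $G'$
has an independent set $I\subseteq\bigcup_iV(K_i)$ of size
$\sum_if(|K_i|)$. Add to $G'$ the edges from $v$ to $I$. If this created a
triangle $vuu'$ with $u\in I$, then $u'$ would lie in $V(M)$. The edge
$vu'$ would then be an added one, so $u'\in I$, contrary to independence.
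Hence $\tau(G)\le\tau(G-E(\cT))+3|M|-|I|$, and \eqref{eq:irreducible}
follows from our assumption.

Next we show that
\begin{equation}\label{eq:deficiency}
\text{if $A\ne\emptyset$, then }m(L)\ge3|A|+6d .
\end{equation}
Call an odd component of $L-A$ \emph{small} if it has at most $11$
vertices, and \emph{large} otherwise. Choose the assignment
$a\mapsto K_a$ of $A$ to odd components so that it uses as many small
components as possible. For each $a\in A$, let $M_a$ be a perfect matching
on $V(K_a)\cup\{a\}$.

Suppose that a small component $K$ is unused. Let $A'$ be the set of all
$a\in A$ for which there are distinct $a_1,\dots,a_k=a$ in $A$ such that
$a_1$ has a neighbor in $K$ and each $a_{i+1}$ has a neighbor in
$K_{a_i}$. This set is nonempty because $L$ is connected. For $a\in A'$
the component $K_a$ is small, since otherwise assigning $a_1$ to $K$ and
each $a_{i+1}$ to $K_{a_i}$ would use more small components. Moreover
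every neighbor of $K_a$ in $A$ lies in $A'$. By \eqref{eq:ramsey}, the
matching $\bigcup_{a\in A'}M_a$ and the components $K_a$ with $a\in A'$
now contradict \eqref{eq:irreducible}.

So every small component is used. Let $t$ be the number of vertices of $A$
assigned to large components, so that there are $t+d$ large components.
Let $k_1$ and $k_3$ be the numbers of components of orders $1$ and $3$.
Form $M$ by taking $M_a$ when $K_a$ is small, and a single edge from $a$
to $K_a$ when $K_a$ is large. Applying \eqref{eq:irreducible} to all the
small components and using \eqref{eq:ramsey}, we get
$\frac13k_1+\frac23k_3<\frac23t$. By \eqref{eq:GE},
\begin{align*}
m(L)&\ge|A|+6(t+d)+k_3+2(|A|-t-k_1-k_3)\\
    &=3|A|+6d+(4t-2k_1-k_3),
\end{align*}
which proves \eqref{eq:deficiency}.

For $X\subseteq V(L)$ let
$\cost(X)=|X|+\frac12\sum_K\lfloor|K|/2\rfloor$, where $K$ runs over the
components of $L-X$. Then
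\[
\cost(\emptyset)\le\frac{m(L)}2+\frac d4
\qquad\text{and}\qquad
\cost(A)=\frac{m(L)}2+\frac{|A|}2 .
\]
If $A=\emptyset$, then $\cost(A)=m(L)/2$. Otherwise
\eqref{eq:deficiency} gives
\[
\frac45\cost(\emptyset)+\frac15\cost(A)
\le\frac{m(L)}2+\frac{6d+3|A|}{30}\le\frac8{15}m(L).
\]
In either case some $X\subseteq V(L)$ has $\cost(X)\le\frac8{15}m(L)$.
Choose such a set in each component of $L_v(G)$, and let $X_v$ be their
union.

We can now build a cover. For every vertex $v$, delete the edges from $v$
to $X_v$. Then split each vertex $v$ into one copy for each component $K$
of $L_v(G)-X_v$, where this copy receives the remaining edges from $v$ to
$K$. Every triangle that survives the deletion is still a triangle after
the splitting, because its two edges at any vertex go to the same copy.
Take a maximum cut of the split graph. The copy belonging to $K$ has
degree at most $|K|$, so at most $\lfloor|K|/2\rfloor$ of its edges lie
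outside the cut. The deleted edges and the edges outside the cut therefore
form a cover of $G$ whose size is at most the sum of all the chosen costs.
This sum is at most $\frac8{15}\Pi(G)$.
\end{proof}

\begin{lemma}\label{lem:pi}
Let $G$, $s$, $\mu$ and $\alpha$ be as in Theorem~\ref{thm:link}. Then
every subgraph $H$ of $G$ satisfies
$\tau(H)\le\alpha\nu(H)+\frac8{15}\mu\,\Pi(H)+s$.
\end{lemma}

\begin{proof}
We use induction on $|E(H)|$. If $\tau(H)\le\frac8{15}\Pi(H)$, add $\mu$
times this inequality to $1-\mu$ times the inequality
$\tau(H)\le\frac{13}5\nu(H)+s$. Otherwise let $\cT$ be the packing given
by Lemma~\ref{lem:dichotomy}, and let $H'=H-E(\cT)$. Clearly
$\nu(H)\ge\nu(H')+|\cT|$. The triangles of $\cT$ through a vertex $u$ give
a matching in $L_u(H)$ with no vertex in $L_u(H')$, so also
$\Pi(H)\ge\Pi(H')+3|\cT|$. Since
$\alpha+\frac85\mu=\frac{13}5-\mu\ge\frac73$, the inequality for $H'$
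implies the inequality for $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Fix $s,\mu,\beta$, and let $(G,Z)$ be a counterexample with $|V(G)|$
minimum. As $s\ge0$, the graph $G$ has at least one vertex. Put
$\gamma=\frac{\alpha}{1-\beta}-1$.

Let $v$ be any vertex. Let $z_v$ be the number of edges of $Z$ at $v$, let
$M$ be a maximum matching in $L_v(G-Z)$, and put $p_v=|M|$. Let $Z'$
consist of $M$ and the edges of $Z$ that are not incident to $v$. Then
$|Z'|=|Z|-z_v+p_v$, and
\[
\tau(G)\le\tau(G-v)+\vc(L_v(G)),\qquad
\nu(G-Z)\ge\nu(G-v-Z')+p_v .
\]
The theorem holds for $(G-v,Z')$ and fails for $(G,Z)$, so
\begin{equation}\label{eq:vertex}
\vc(L_v(G))>\alpha p_v+\beta\bigl(\Lambda(G)-\Lambda(G-v)\bigr)
+(1-\beta)(z_v-p_v).
\end{equation}

We sum this over all $v$. Deleting $v$ removes the term
$\frac12\vc(L_v(G))$ from $\Lambda(G)$ and increases no other term. It
also lowers $\vc(L_u(G))$ by one whenever $v$ lies in a fixed minimum
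vertex cover of $L_u(G)$. Summed over $v$, each of these two effects
amounts to $\Lambda(G)$, so
$\sum_v(\Lambda(G)-\Lambda(G-v))\ge2\Lambda(G)$. Thus \eqref{eq:vertex}
gives
\[
2\Lambda(G)>(\alpha-1+\beta)\,\Pi(G-Z)+2\beta\Lambda(G)+2(1-\beta)|Z|,
\]
that is, $\gamma\,\Pi(G-Z)<2(\Lambda(G)-|Z|)$. By \eqref{eq:param} we have
$\frac8{15}\mu\le\frac12\beta\gamma$, so Lemma~\ref{lem:pi} yields
\[
\tau(G)\le|Z|+\tau(G-Z)
\le|Z|+\alpha\nu(G-Z)+\beta\bigl(\Lambda(G)-|Z|\bigr)+s .
\]
Hence $(G,Z)$ is not a counterexample after all.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The exchanges in this section go back to Haxell~\cite{Haxell}.
Wang~\cite{Wang} observed that a book with three pages costs only one edge
in covers of this kind, and Lemma~\ref{lem:pages}(b) below is essentially
\cite[Lemma~4.2]{Nguyen}. We shall use the exchanges to control $\Lambda$
as well as $\tau$.

Suppose that the theorem fails for some graph. Among its subgraphs choose
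$G$ to maximize $s=\tau(G)-\frac{13}5\nu(G)$. Then $s>0$, and
Theorem~\ref{thm:link} applies, with this $s$, to every subgraph of $G$.
Fix a maximum packing $\cP$ in $G$, and let $F=E(G)-E(\cP)$.

Let $S$ be a set of edges and $T$ a triangle with no edge in $S$. An
\emph{$S$-page} of $T$ is a triangle with one edge in $T$ and two edges in
$S$. The edge in $T$ is the \emph{base} of the page, and the vertex of the
page off the base is its \emph{apex}. The apex is not a vertex of $T$.
Once a base is specified, the other two edges of $T$ are its \emph{sides},
and their common vertex is its \emph{tip}. We call $T$ \emph{$S$-rich} if
its $S$-pages have at least three different apexes.

A \emph{mark} is an ordered pair $(y,p)$ of adjacent vertices, which we
think of as putting $p$ into a vertex cover of the link of $y$. It
\emph{catches} the pages that have apex $y$ and contain the edge $yp$.

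\begin{lemma}\label{lem:pages}
Let $T$ be a triangle with no edge in $S$.
\begin{enumerate}
\item[(a)] Suppose that any two $S$-pages of $T$ share an edge. Then they
all have the same base, or they all have the same apex. If moreover $T$ is
not $S$-rich, then two marks suffice to catch them all.
\item[(b)] Let $T'$ be a triangle with no edge in $S$ that has exactly one
vertex $u$ in common with $T$. Suppose that an $S$-page of $T$ shares an
edge with an $S$-page of $T'$. Then either $u$ lies on both bases and the
apexes coincide, or $u$ is the tip of both $T$ and $T'$ and the apex of
each page lies on the base of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two pages with different bases share an edge of $S$, so they have the
same apex. Any further page differs in base from one of these two, and so
has that apex as well. If all pages have apex $y$ and one has base $pq$,
then $(y,p)$ and $(y,q)$ catch them all. If there are exactly two apexes,
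then there are exactly two pages.

(b) The common edge lies in $S$, and in each page it joins the apex to the
base. If the apexes coincide, its other end lies on both bases and so
equals $u$. Otherwise each apex lies on the other base. In that case the
apex $y$ of the page of $T$ is a vertex of $T'$, so $uy\notin S$, and
hence $u$ is the tip of $T$. By symmetry $u$ is the tip of $T'$.
\end{proof}

Since $\cP$ is maximum, any two $F$-pages of a member of $\cP$ share an
edge. So each $F$-rich member of $\cP$ has a well-defined base and two
sides. Call a set $\cJ$ of $F$-rich members of $\cP$ \emph{thin} if
$1\le|\cJ|\le6$ and some set of at most $2|\cJ|+3$ edges of $F$ meets all
$F$-pages of the members of $\cJ$.

\begin{lemma}\label{lem:thin}
If $\cJ$ is thin, then the $F$-pages of its members can be caught by at
most $\frac{11}2|\cJ|$ marks.
\end{lemma}

\begin{proof}
Let $j=|\cJ|$, and let $D\subseteq F$ be a set of at most $2j+3$ edges
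meeting these pages. Two marks on each edge of $D$ catch all the pages,
and $4j+6\le\frac{11}2j$ when $j\ge4$.

Now let $j\le3$. Let $W$ be the set of ends of the bases in $\cJ$, and
suppose that $i$ edges of $D$ have both ends in $W$. A page containing one
of these edges has its apex in $W$, and each member of $\cJ$ has at most
$2(j-1)$ such pages. So $\min\{2i,2j(j-1)\}\le i+j(j-1)$ marks catch them.
For any other edge of $D$, a page containing it has its apex at the end
outside $W$ and its base through the end in $W$, so one mark is enough.
The total is at most $2j+3+j(j-1)\le5j$.
\end{proof}

Take a maximal collection of pairwise disjoint thin sets, and let $\cB$ be
the set of $F$-rich members of $\cP$ that lie in none of them. No subset
of $\cB$ is thin. From now on,
\[
S=F\cup\{\text{sides of members of }\cB\}.
\]
The next lemma shows that, in small exchanges, the edges of $S$ behave as
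though $\cP$ did not use them. It relies on the following case of a
theorem of Haxell~\cite{HaxellHall}.

\begin{theorem}[Haxell]\label{thm:haxell}
Let $\mathcal E_1,\dots,\mathcal E_j$ be families of $2$-element subsets
of a finite set. Suppose that for each nonempty
$I\subseteq\{1,\dots,j\}$, no set of at most $3(|I|-1)$ elements meets
every member of $\bigcup_{i\in I}\mathcal E_i$. Then there are pairwise
disjoint sets $e_1\in\mathcal E_1,\dots,e_j\in\mathcal E_j$.
\end{theorem}

\begin{lemma}\label{lem:exchange}
Let $\cT\subseteq\cP-\cB$, possibly empty. There is no packing of
$|\cT|+1$ triangles that has all its edges in $S\cup E(\cT)$ and uses at
most six edges of $S$.
\end{lemma}

\begin{proof}
Suppose that $\cT'$ is such a packing. Let $\cJ$ be the set of members of
$\cB$ that have a side in $E(\cT')$, and let $Y=F\cap E(\cT')$. Then
$|Y|\le6-|\cJ|$. A nonempty set $\cJ'\subseteq\cJ$ is not thin, so the
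number of edges of $F$ needed to meet those $F$-pages of its members that
avoid $Y$ is at least
\[
2|\cJ'|+4-|Y|\ge3|\cJ'|-2 .
\]
By Theorem~\ref{thm:haxell}, the members of $\cJ$ have pairwise
edge-disjoint $F$-pages avoiding $Y$. In $\cP$, replace the members of
$\cJ$ by these pages and replace $\cT$ by $\cT'$. The result is a packing
larger than $\cP$, which is impossible.
\end{proof}

In particular $S$ contains no triangle, and any two $S$-pages of a member
of $\cP-\cB$ share an edge. Let $\cR$ be the set of $S$-rich members of
$\cP-\cB$, and let $\cN=\cP-\cB-\cR$. By Lemma~\ref{lem:pages}(a), each
member of $\cR$ has a well-defined base. Write $b=|\cB|$, $r=|\cR|$ and
$n=|\cN|$, so that $\nu(G)=b+r+n$.

\begin{lemma}\label{lem:savings}
There is an integer $w\ge0$ such that the $S$-pages of the members of
$\cN$ can be caught by at most $\frac52w$ marks, and
\begin{equation}\label{eq:first}
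\tau(G)\le b+r+3n-w .
\end{equation}
\end{lemma}

\begin{proof}
Choose a set $\cA\subseteq\cN$, and one $S$-page for each of its members,
so that the chosen pages of two members are edge-disjoint whenever those
members share a vertex. Make this choice maximal, in the sense that no
further member can be added with any of its pages. The base, sides and tip
of a member of $\cA$ are those determined by its chosen page. If
$T\in\cA$ has tip $x$ and its chosen page has apex $y$, we call the pair
$xy$ the \emph{diagonal} of $T$. Let
\[
S^+=S\cup\{\text{sides of members of }\cR\cup\cA\}.
\]
Call $T\in\cA$ \emph{bad} if its diagonal is an edge of $S^+$ and all its
$S$-pages have the same apex. Let $w$ be $2|\cA|$ minus the number of bad
triangles.

We first place the marks. Let $T\in\cA$ have base $pq$, and let $y$ be the
apex of its chosen page. We use the marks $(y,p)$ and $(y,q)$. By
Lemma~\ref{lem:pages}(a) at most one $S$-page of $T$ has an apex other
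than $y$, and we catch it with one more mark. If the diagonal of $T$ is an
edge of a member of $\cN-\cA$, we catch all $S$-pages of that member with
at most two further marks. This uses two marks when $T$ is bad and at most
five otherwise, so at most $\frac52w$ marks in all. Now consider an
$S$-page of some $T'\in\cN-\cA$. By maximality, it shares an edge with the
chosen page of some $T\in\cA$ that has a vertex in common with $T'$. In
the first case of Lemma~\ref{lem:pages}(b), it is caught by one of the
first two marks placed for $T$. In the second case, the diagonal of $T$ is
an edge of $T'$, so again it is caught.

Let $S^*$ be obtained from $S^+$ by deleting the diagonals of the bad
triangles. At most $b+r+3n-w$ edges of $G$ lie outside $S^*$, so it
remains to show that $S^*$ contains no triangle. Suppose that it contains
a triangle $\Delta$. Let $\cT$ be the set of members of $\cR\cup\cA$ that
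have a side in $\Delta$. Each has exactly one edge in $\Delta$, since no
base lies in $S^*$, and any two of them meet in a vertex of $\Delta$. We
will select an $S$-page of each member of $\cT$, on its specified base, so
that these pages and $\Delta$ are pairwise edge-disjoint. Together they
use $3+|\cT|\le6$ edges of $S$, contradicting Lemma~\ref{lem:exchange}.

When discussing $T\in\cT$, write $T=pqx$ and $\Delta=pxz$, where $pq$ is
the base of $T$. A page with base $pq$ shares an edge with $\Delta$ only
if its apex is $z$, and such a page can exist only if $pz\in S$.

We begin with the triangles $T\in\cT\cap\cA$. We select the chosen page of
$T$ unless its apex is $z$. The pages selected in this way are pairwise
edge-disjoint by the definition of $\cA$. Suppose that the apex is $z$.
Then the diagonal $xz$ of $T$ lies in $S^*$, so $T$ is not bad. Hence $T$
has a page with base $pq$ and a different apex, and we select that one. We
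must check that it shares no edge with the page selected for another
triangle $T'\in\cT\cap\cA$. As $pz\in S$, such a $T'$ contains $xz$. If
the two pages shared an edge, then by Lemma~\ref{lem:pages}(b) the tip of
$T'$ would be $x$, and the page selected for $T'$ would have apex $p$ or
$q$. The chosen page of $T'$ would then also have apex $p$ or $q$, since
it is passed over only when its apex is $p$. But then the chosen pages of
$T$ and $T'$ would share the edge $zp$ or $zq$, which is impossible.

We then treat the triangles $T\in\cT\cap\cR$ one at a time. The edge $pz$
rules out at most one apex for $T$. Indeed, if $pz\in S$ we must avoid the
apex $z$, and if $pz$ is a side of another member of $\cT$, then by
Lemma~\ref{lem:pages}(b) we need only avoid the apex selected for that
member. If $xz$ is a side of some $T'\in\cT$, then by
Lemma~\ref{lem:pages}(b) a page of $T$ can share an edge with a page of
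$T'$ only if its apex is $z$ or the third vertex of $T'$. The apex $z$ is
either unavailable or already ruled out. So at most two pages of $T$ are
excluded, and we can select a third.
\end{proof}

We now apply Theorem~\ref{thm:link} twice, using the following
observation to bound $\Lambda$. If a set of marks contains $(v,u)$ or
$(v,u')$ for every vertex $v$ and every triangle $vuu'$ of a graph $H$,
then it has at least $2\Lambda(H)$ elements.

First let $H_1=G-E(\cB)$, whose edge set is $F\cup E(\cR\cup\cN)$. Then
$\nu(H_1)\le r+n$ and $\tau(G)\le3b+\tau(H_1)$. Place both marks on each
edge of $E(\cR\cup\cN)$. Since $F$ contains no triangle, it remains to
catch the $F$-pages of the members of $\cR\cup\cN$. For $\cN$ this takes
at most $\frac52w$ marks. A member of $\cR$ either lies in one of our
disjoint thin sets or is not $F$-rich, so by Lemmas~\ref{lem:thin}
and~\ref{lem:pages}(a), at most $\frac{11}2r$ marks are needed for $\cR$.
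Thus
\[
\Lambda(H_1)\le3(r+n)+\tfrac{11}4r+\tfrac54w .
\]
Take $Z=\emptyset$, $\mu=0.12$, $\alpha=2.288$ and $\beta=0.0853$. The
left side of \eqref{eq:param} is then $0.12806\ldots$ and the right side
is $0.128$. Rounding the coefficients up, Theorem~\ref{thm:link} gives
\begin{equation}\label{eq:second}
\tau(G)\le3b+2.779\,r+2.544\,n+0.107\,w+s .
\end{equation}

Next let $H_2$ be obtained from $G-E(\cR)$ by deleting the bases of the
members of $\cB$, so that its edge set is $S\cup E(\cN)$. Let $Z$ consist
of the $2b$ sides of the members of $\cB$. Then $\nu(H_2-Z)\le n$ and
$\tau(G)\le b+3r+\tau(H_2)$. Place both marks on each edge of $E(\cN)$,
together with the marks of Lemma~\ref{lem:savings}. Since $S$ contains no
triangle, this shows that
\[
\Lambda(H_2)\le3n+\tfrac54w .
\]
Take $\mu=\frac4{15}$, $\alpha=\frac{143}{75}$ and $\beta=0.204$. The two
sides of \eqref{eq:param} are now $0.2846\ldots$ and $0.2844\ldots$, and
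Theorem~\ref{thm:link} gives
\begin{equation}\label{eq:third}
\tau(G)\le2.592\,b+3r+2.519\,n+0.255\,w+s .
\end{equation}

Finally, multiply \eqref{eq:first}, \eqref{eq:second} and
\eqref{eq:third} by $5$, $20$ and $11$, respectively, and add. We obtain
\[
36\,\tau(G)\le93.512\,b+93.58\,r+93.589\,n-0.055\,w+31s
\le93.6\,\nu(G)+31s .
\]
By the definition of $s$, the left side equals $93.6\,\nu(G)+36s$. Hence
$s\le0$, and this contradiction completes the proof. \qed

\end{document}
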